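\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title[A short proof of spectral stability for NSP shocks]{A short proof of spectral stability of shock profiles for the Navier--Stokes--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shim proved that weak shock profiles of the one-dimensional isothermal Navier--Stokes--Poisson system have no $L^2$ spectrum in the closed right half-plane apart from the origin, where the Evans function has a simple zero. We give a short proof of this theorem that uses no smallness and applies to every monotone profile. The main observation is that the linearized electric stress is the inverse of a Sturm--Liouville operator whose two coefficients increase along the profile. Combined with the effective velocity, this gives an exact energy identity in which every term is nonnegative. For $\lambda\neq0$ the identity excludes unstable eigenvalues, and for $\lambda=0$ it shows that the zero of the Evans function is simple.
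\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study the isothermal Navier--Stokes--Poisson (NSP) system for the ions of a collisional plasma with Boltzmann electrons. In the mass coordinate $y\in\R$, it reads
\begin{equation}\label{NSP}
v_t-u_y=0,\qquad
u_t+\Big(\frac Tv\Big)_y=\Big(\frac{\nu u_y}{v}\Big)_y-\frac{\phi_y}{v},\qquad
\eps^2\Big(\frac{\phi_y}{v}\Big)_y=ve^\phi-1 .
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$ and the potential $\phi$. The temperature $T$, the viscosity $\nu$ and the Debye length $\eps$ are positive constants.

Duan, Liu and Zhang \cite{DLZ} constructed weak shock profiles for \eqref{NSP} and proved their stability under perturbations of zero mass. Kang, Kwon and Shim \cite{KKSh} removed the mass restriction by allowing a time-dependent shift; for the heat-conducting system, see \cite{DL,LY}. Shim \cite{Shim} then verified, for sufficiently weak shocks, the spectral conditions on which the pointwise stability theory of \cite{ZH,MZ} is built. The purpose of this paper is to derive Shim's theorem from a single energy identity.

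\subsection{Shock profiles for the Navier--Stokes--Poisson system}

Let $0<v_-<v_+$, and impose the Rankine--Hugoniot and quasi-neutrality relations for a 2-shock,
\begin{equation}\label{RH}
s=\sqrt{\frac{T+1}{v_+v_-}},\qquad u_+-u_-=-s(v_+-v_-),\qquad \phi_\pm=-\ln v_\pm .
\end{equation}
The quasi-neutral sound speeds $\kappa_\pm:=\sqrt{T+1}/v_\pm$ then satisfy the Lax inequalities
\begin{equation}\label{Lax}
0<\kappa_+<s<\kappa_- .
\end{equation}
We write $x=y-st$ and $'=d/dx$. A \emph{shock profile} is a smooth solution $(\bar v,\bar u,\bar\phi)(x)$ of \eqref{NSP} such that, for some $\theta>0$ and every $k\ge0$,
\begin{equation}\label{decay}
\Big|\frac{d^k}{dx^k}(\bar v-v_\pm,\bar u-u_\pm,\bar\phi-\phi_\pm)\Big|\le C_ke^{-\theta|x|},\qquad \pm x\ge0 .
\end{equation}
With $\bar E:=\bar\phi'/\bar v$, the first and third equations of \eqref{NSP} give
\begin{equation}\label{profile}
\bar u'=-s\bar v',\qquad \eps^2\bar E'=\bar ve^{\bar\phi}-1 .
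\end{equation}
We call the profile \emph{monotone} if
\begin{equation}\label{mono}
\bar v'\ge0\quad\text{and}\quad\bar\phi'\le0\quad\text{on }\R .
\end{equation}
The profiles treated in \cite{Shim} are those given by the following result.

\begin{lemma}[\cite{DLZ}, Proposition~1.9]\label{SP}
Given $T,\nu,\eps,v_->0$ and $u_-\in\R$, there is $\delta_0>0$ such that, whenever \eqref{RH} holds with $0<v_+-v_-<\delta_0$, there is a shock profile, unique up to translation, satisfying \eqref{decay}, $\bar v'>0$ and $\bar\phi'<0$.
\end{lemma}

\subsection{Linearized operator and spectral terminology}\label{sec:term}

By the Poisson equation,
\[
\frac{\phi_y}{v}=\Big[e^\phi-\frac{\eps^2}{2}\Big(\frac{\phi_y}{v}\Big)^2\Big]_y,\qquad
e^\phi=\frac1v+\frac{\eps^2}{v}\Big(\frac{\phi_y}{v}\Big)_y ,
\]
so the momentum equation is a conservation law. We linearize it in this form, in the frame of the shock, and from now on $(v,u,\phi)$ denotes the perturbation. The linearized Poisson equation is
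\begin{equation}\label{Poisson}
\eps^2E'=e^{\bar\phi}(v+\bar v\phi),\qquad E:=\frac{\phi'-\bar Ev}{\bar v}.
\end{equation}
Recall a standard consequence of the Lax--Milgram theorem: if $a$ and $b$ are bounded in $C^1(\R)$ and bounded below by positive constants, then $-\partial_xa\partial_x+b:H^2\to L^2$ is an isomorphism, and its inverse is self-adjoint and nonnegative on $L^2$. Taking the coefficients $\eps^2/\bar v$ and $\bar ve^{\bar\phi}$, we see that \eqref{Poisson} determines a unique $\phi\in H^2$ for each $v\in H^1$.

The linearized operator acts on $U=(v,u)^{\tr}\in L^2(\R;\C^2)$, with domain $D(L)=H^1\times H^2$, by
\begin{equation}\label{Ldef}
LU:=\cF(U)',\qquad
\cF(U):=\begin{pmatrix}
sv+u\\[3pt]
su+\dfrac{(T+1)v}{\bar v^2}+\nu\Big(\dfrac{u'}{\bar v}-\dfrac{\bar u'v}{\bar v^2}\Big)
+\eps^2\Big(\bar EE-\dfrac{E'}{\bar v}+\dfrac{\bar E'v}{\bar v^2}\Big)
\end{pmatrix}.
\end{equation}
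Expanding $E$ in terms of $v$ and $\phi$ gives the matrix form of $L$ used in \cite[Section~1.2]{Shim}. We write $\sigma(L)$ for the spectrum, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and
\[
\Omega:=\{\lambda\in\C:\re\lambda\ge0\}\setminus\{0\}.
\]

The equation $LU=\lambda U$, together with \eqref{Poisson}, is equivalent to a $5\times5$ first-order system. For small $\lambda$ with $\re\lambda>0$, choose bases of its solutions decaying at $+\infty$ and at $-\infty$, in such a way that each basis extends analytically to a disc about $\lambda=0$ and remains linearly independent there. The \emph{Evans function} $\cD(\lambda)$ is the determinant of these solutions at $x=0$. We construct it in Section~\ref{sec:constr}, where we also check that its order of vanishing at the origin agrees with that of the function in \cite{Shim}.

\subsection{Main result}

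\begin{theorem}\label{Main}
Let $T,\nu,\eps>0$, and let $L$ be the linearization \eqref{Ldef} about a monotone shock profile of any amplitude. Then
\begin{equation}\label{stab}
\sigma(L)\cap\{\lambda\in\C:\re\lambda\ge0\}=\{0\}.
\end{equation}
Furthermore, $0$ is an eigenvalue of $L$, and $\cD(0)=0$, $\cD'(0)\neq0$.
\end{theorem}

\begin{remark}
The main theorem of \cite{Shim} asserts these conclusions for the profiles of Lemma~\ref{SP} when $v_+-v_-<\delta_1$, for some $\delta_1\in(0,\delta_0]$. Theorem~\ref{Main} gives it with $\delta_1=\delta_0$. We make no claim about the existence of monotone profiles beyond Lemma~\ref{SP}, or about the stability of oscillatory ones.
\end{remark}

\subsection{Relation to previous work}

The only earlier proof that we know is that of \cite{Shim}. It locates the essential spectrum through a chain of Fredholm equivalences and a study of the dispersion curves. It excludes eigenvalues by a hierarchy of energy estimates, modeled on \cite{HZ,DLZ}, whose error terms are absorbed using the small amplitude. Finally, it factors $\cD'(0)$ into a Liu--Majda determinant and a transversality coefficient, and treats the latter by a tracking lemma, again for small amplitude. We keep the formulation of \cite{Shim} and its division of the problem into three parts, but use none of its results.

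Our energy argument comes from the theory of the barotropic Navier--Stokes equations with pressure $p(v)$. Anti-derivative variables with a weight of the type $1/|p'(\bar v)|$ go back to Matsumura and Nishihara \cite{MN}. The effective velocity, here $u-\nu(\ln v)_y$, appears in the work of Shelukhin \cite{She} and of Bresch and Desjardins \cite{BD}. Vasseur and Yao \cite{VY} and He and Huang \cite{HH} used it to prove stability of Navier--Stokes shocks of arbitrary amplitude. Without the electric field, our identity \eqref{identity} is the linear form of their basic estimate. What we add is the representation in Lemma~\ref{lem:SL} and the sign in Lemma~\ref{lem:K}, which allow the scalar weight to be replaced by a nonlocal operator without creating error terms.

The ODE arguments are of a standard kind; see \cite{Sa} for the resolvent, and \cite{GZ,ZH} for the Evans function near the origin and its relation to the integrated equations. Apart from textbook facts, the proof of Theorem~\ref{Main} quotes only the conjugation lemma of M\'etivier and Zumbrun \cite{MeZ}, stated in Appendix~\ref{App}.

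\subsection{Main ideas of the proof}

We replace $\phi$ by the linearized electric stress $q$, which turns out to solve
\[
Sq:=-\eps^2\big(e^{-\bar\phi}q'\big)'+\bar ve^{-\bar\phi}q=v .
\]
Thus $L$ has the form of the linearized Navier--Stokes operator, with $|p'(\bar v)|$ replaced by the positive operator $K=T/\bar v^2+S^{-1}$. For Navier--Stokes shocks, the energy method works because $|p'(\bar v)|$ decreases in $x$. Here both coefficients of $S$ increase in $x$, so $K$ decreases in the sense of quadratic forms. Using $K^{-1}$ as the weight, we find that $L$ has no eigenfunction with $\re\lambda\ge0$ that is the derivative of an $L^2$ function. Every eigenfunction with $\lambda\ne0$ would be of this kind. If $\cD'(0)$ vanished, there would be one with $\lambda=0$.

\medskip
\emph{Plan of the paper.} Section~\ref{sec:lin} introduces $S$ and $K$. Section~\ref{sec:ess} shows that any spectrum in $\Omega$ consists of eigenvalues, and Section~\ref{sec:point} proves the energy identity. Section~\ref{sec:zero} treats the origin. Throughout, a monotone shock profile is fixed.

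\section{Linearization about the profile}\label{sec:lin}

Set
\begin{equation}\label{abc}
a:=\eps^2e^{-\bar\phi},\qquad b:=\bar ve^{-\bar\phi},\qquad c:=\frac{T}{\bar v^2},\qquad
S:=-\partial_xa\partial_x+b,\qquad K:=c+S^{-1}.
\end{equation}
The functions $a,b,c$ are bounded above and below by positive constants, and \eqref{mono} gives
\begin{equation}\label{signs}
a'\ge0,\qquad b'\ge0,\qquad c'\le0 .
\end{equation}

\begin{lemma}\label{lem:SL}
For $U\in D(L)$, the function $q:=\eps^2\bar EE-e^{\bar\phi}\phi$ satisfies $q'=-E$ and $q=S^{-1}v$, and
\begin{equation}\label{flux}
\cF(U)=\begin{pmatrix}
sv+u\\[3pt]
su+Kv+\nu\Big(\dfrac{u'}{\bar v}-\dfrac{\bar u'v}{\bar v^2}\Big)
\end{pmatrix}.
\end{equation}
In particular, $L:H^1\times H^2\to L^2\times L^2$ is bounded.
\end{lemma}

\begin{proof}
We have $\bar\phi'=\bar v\bar E$ and $\phi'=\bar vE+\bar Ev$. By \eqref{profile} and \eqref{Poisson},
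\[
q'=(\bar ve^{\bar\phi}-1)E+\bar Ee^{\bar\phi}(v+\bar v\phi)-e^{\bar\phi}(\bar v\bar E\phi+\bar vE+\bar Ev)=-E .
\]
Since $E\in H^1$, it follows that $q\in H^2$. Moreover,
\[
-(aq')'=(aE)'=\eps^2e^{-\bar\phi}(E'-\bar v\bar EE)=v+\bar v\phi-\eps^2b\bar EE=v-bq ,
\]
that is, $Sq=v$. Finally, \eqref{profile} and \eqref{Poisson} give
\[
\eps^2\Big(-\frac{E'}{\bar v}+\frac{\bar E'v}{\bar v^2}\Big)=-e^{\bar\phi}\phi-\frac{v}{\bar v^2}.
\]
Hence the last term of $\cF(U)$ in \eqref{Ldef} equals $q-v/\bar v^2$, and \eqref{flux} follows.
\end{proof}

\begin{lemma}\label{lem:K}
The operator $K$ is bounded, self-adjoint and uniformly positive on $L^2$, and $K^{-1}$ maps $H^1$ into $H^1$. For every $G\in H^1$,
\begin{equation}\label{Ksign}
\re\langle(KG)',G\rangle\le0 .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because $S^{-1}\ge0$ and $c\ge T/v_+^2$. If $G\in L^2$ and $KG\in H^1$, then $cG=KG-S^{-1}G\in H^1$, which proves the second. Now let $G\in H^1$ and $p:=S^{-1}G$. Integrating by parts,
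\[
\re\langle(cG)',G\rangle=\frac12\int_\R c'|G|^2\,dx
\]
and
\[
\re\langle p',G\rangle=\re\langle p',Sp\rangle=\re\langle p'',ap'\rangle+\re\langle p',bp\rangle
=-\frac12\int_\R\big(a'|p'|^2+b'|p|^2\big)\,dx .
\]
Both quantities are nonpositive by \eqref{signs}, and their sum is the left-hand side of \eqref{Ksign}.
\end{proof}

\section{Essential spectrum bounds}\label{sec:ess}

We need information on the essential spectrum only in the following form.

\begin{proposition}\label{prop:ess}
If $\lambda\in\Omega$ is not an eigenvalue of $L$, then $\lambda\notin\sigma(L)$.
\end{proposition}

\subsection{The first-order system}

We take the flux $F=(F_1,F_2)^{\tr}$ as an unknown. For $W=(F_1,F_2,u,q,r)^{\tr}$, define $v:=(F_1-u)/s$ and $U:=(v,u)^{\tr}$, and consider the system
\begin{equation}\label{ODE}
F'=\lambda U,\qquad
u'=\frac{\bar v}{\nu}(F_2-su-cv-q)+\frac{\bar u'}{\bar v}v,\qquad
q'=\frac ra,\qquad r'=bq-v .
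\end{equation}
We abbreviate it as $W'=\bA(x,\lambda)W$. The matrix $\bA$ is affine in $\lambda$ and, by \eqref{decay}, converges exponentially to limits $\bA_\pm(\lambda)$ as $x\to\pm\infty$. Hence Lemma~\ref{conj} applies.

\begin{lemma}\label{lem:equiv}
Let $\lambda\in\C$ and $f\in L^2(\R;\C^2)$. Setting $F=\cF(U)$, $q=S^{-1}v$ and $r=aq'$ gives a bijection from the solutions $U\in D(L)$ of $(L-\lambda)U=f$ onto the solutions $W\in H^1(\R;\C^5)$ of
\begin{equation}\label{forced}
W'=\bA(x,\lambda)W+\tilde f,\qquad \tilde f:=(f_1,f_2,0,0,0)^{\tr}.
\end{equation}
\end{lemma}

\begin{proof}
If $(L-\lambda)U=f$, then $W\in H^1$ and \eqref{forced} holds by \eqref{flux}. Conversely, let $W\in H^1$ solve \eqref{forced}, so that $v,u\in H^1$. The equations for $q$ and $r$ give $q\in H^2$ and $Sq=v$. The equation for $u$ then gives $u\in H^2$ and, with the definition of $v$, $F=\cF(U)$. The equation for $F$ is now $LU=\lambda U+f$.
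\end{proof}

\subsection{Analysis of the limiting matrices}

At the end states, $a=\eps^2v_\pm$, $b=v_\pm^2$ and $c=T/v_\pm^2$. Put
\[
z:=\lambda-s\mu,\qquad d_\pm(\mu):=v_\pm^2-\eps^2v_\pm\mu^2 .
\]
In $(\bA_\pm-\mu)W=0$, substitute $F_1=sv+u$ and eliminate $F_2$ and $r$ by the third and fourth equations, in which they have nonzero constant coefficients. What remains is
\[
zv=\mu u,\qquad \Big(z-\frac{\nu\mu^2}{v_\pm}\Big)u=\mu\Big(\frac{Tv}{v_\pm^2}+q\Big),\qquad d_\pm(\mu)q=v .
\]
Thus $\det(\bA_\pm(\lambda)-\mu)$ is a nonzero constant multiple of the determinant of this system,
\begin{equation}\label{chi}
\chi_\pm(\lambda,\mu):=d_\pm(\mu)\Big(z^2-\frac{\nu}{v_\pm}\mu^2z-\frac{T}{v_\pm^2}\mu^2\Big)-\mu^2 .
\end{equation}
We call an eigenvalue \emph{stable} or \emph{unstable} if its real part is negative or positive, respectively, and we count with multiplicity.

\begin{lemma}\label{lem:roots}
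\begin{enumerate}[\upshape(i)]
\item Zero is a double eigenvalue of $\bA_\pm(0)$. Of the three other (``fast'') eigenvalues, two are stable and one is unstable for $\bA_+(0)$, and one is stable and two are unstable for $\bA_-(0)$.
\item For small $\lambda$, the two (``slow'') eigenvalues of $\bA_\pm(\lambda)$ near zero are analytic in $\lambda$ and equal
\[
\frac{\lambda}{s+\kappa_\pm}+O(\lambda^2)\qquad\text{and}\qquad\frac{\lambda}{s-\kappa_\pm}+O(\lambda^2).
\]
\item For $\lambda\in\Omega$, each of $\bA_\pm(\lambda)$ has two stable and three unstable eigenvalues.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\chi_\pm(0,\mu)=-\eps^2\nu s\,\mu^2(\mu^3+\alpha\mu^2-\beta\mu+\gamma)$, where
\[
\alpha\in\R,\qquad\beta=\frac{v_\pm}{\eps^2}>0,\qquad\gamma=\frac{v_\pm^2(\kappa_\pm^2-s^2)}{\eps^2\nu s}.
\]
At $\mu=i\xi$, $\xi\in\R$, the cubic has imaginary part $-\xi(\xi^2+\beta)$. It therefore has no root on the imaginary axis as long as $\gamma\ne0$. To count its stable and unstable roots, we may thus move $\alpha$ to $0$ and shrink $\gamma$ without changing its sign. Two roots are then close to $\sqrt\beta$ and $-\sqrt\beta$, and the third is $\gamma/\beta+O(\gamma^2)$. By \eqref{Lax}, $\gamma<0$ at $+\infty$ and $\gamma>0$ at $-\infty$.

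(ii) The function $\lambda^{-2}\chi_\pm(\lambda,\lambda m)$ is a polynomial in $(\lambda,m)$, which at $\lambda=0$ equals $v_\pm^2\big((1-sm)^2-\kappa_\pm^2m^2\big)$. The roots $m=1/(s+\kappa_\pm)$ and $m=1/(s-\kappa_\pm)$ are simple, so the implicit function theorem applies.

(iii) Suppose that $\chi_\pm(\lambda,i\xi)=0$ with $\xi\in\R$. Then
\[
z^2+\frac{\nu\xi^2}{v_\pm}z+\xi^2\Big(\frac{T}{v_\pm^2}+\frac{1}{d_\pm(i\xi)}\Big)=0 .
\]
If $\xi=0$, then $\lambda=0$. If $\xi\ne0$, the quadratic has positive coefficients, so $\re\lambda=\re z<0$. Hence no eigenvalue lies on the imaginary axis when $\lambda\in\Omega$, and the counts are constant on the connected set $\Omega$. For small real $\lambda>0$, they follow from (i), (ii) and \eqref{Lax}: both slow eigenvalues of $\bA_+$ are unstable, while $\bA_-$ has one of each kind.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ess}}

By Lemmas~\ref{conj} and~\ref{lem:roots}(iii), the values at $x=0$ of the solutions of \eqref{ODE} that decay at $+\infty$ and at $-\infty$ form subspaces of $\C^5$ of dimensions $2$ and $3$, and the decay is exponential. A nonzero vector in both subspaces would give an eigenfunction, by Lemma~\ref{lem:equiv}. The subspaces are therefore complementary.

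Let $f\in L^2(\R;\C^2)$. On the half-line $\R_\pm$, the substitution $W=P_\pm Z$ of Lemma~\ref{conj} turns \eqref{forced} into $Z'=\bA_\pm Z+P_\pm^{-1}\tilde f$. Extend the forcing by zero. Since $(i\xi-\bA_\pm)^{-1}$ is bounded for $\xi\in\R$, the Fourier transform gives a solution in $L^2$. So \eqref{forced} has a solution $W^\pm\in L^2(\R_\pm)$, which lies in $H^1(\R_\pm)$ by the equation. By complementarity, we can add decaying homogeneous solutions to arrange that $W^+(0)=W^-(0)$. The result is an $H^1(\R)$ solution of \eqref{forced}. By Lemma~\ref{lem:equiv}, the bounded injective map $L-\lambda:H^1\times H^2\to L^2\times L^2$ is onto, and so it has a bounded inverse. \qed

\section{Point spectrum bounds}\label{sec:point}

The next proposition is the heart of the proof. Note that it includes the case $\lambda=0$.

\begin{proposition}\label{prop:energy}
Let $\re\lambda\ge0$, and let $U\in D(L)$ satisfy $LU=\lambda U$. If $U=V'$ for some $V\in L^2(\R;\C^2)$, then $U=0$. In particular, $L$ has no eigenvalue in $\Omega$.
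\end{proposition}

\begin{proof}
Write $V=(\Phi,\Psi)^{\tr}$. The function $\cF(U)-\lambda V$ lies in $L^2$ and has zero derivative, so $\lambda V=\cF(U)$. Put $w:=v/\bar v$. Since $u'=\lambda v-sv'$ and $\bar u'=-s\bar v'$, the viscous term in \eqref{flux} satisfies
\[
\frac{u'}{\bar v}-\frac{\bar u'v}{\bar v^2}=\lambda w-sw' .
\]
In terms of the integrated effective velocity $H:=\Psi-\nu w\in H^1$, the equation $\lambda V=\cF(U)$ therefore becomes
\begin{equation}\label{effective}
\lambda\Phi-s\Phi'=H'+\nu w',\qquad \lambda H-sH'=Kv .
\end{equation}
By Lemma~\ref{lem:K}, $G:=K^{-1}H\in H^1$. We pair the first equation with $\Phi$ and the second with $G$. Using $\Phi'=v$ and the self-adjointness of $K$, we obtain
\begin{align*}
\re\lambda\,\|\Phi\|^2&=-\re\langle H,v\rangle-\nu\int_\R\frac{|v|^2}{\bar v}\,dx,\\
\re\lambda\,\langle KG,G\rangle-s\re\langle(KG)',G\rangle&=\re\langle v,H\rangle .
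\end{align*}
Adding the two equations gives
\begin{equation}\label{identity}
\re\lambda\,\big(\|\Phi\|^2+\langle KG,G\rangle\big)+\nu\int_\R\frac{|v|^2}{\bar v}\,dx-s\re\langle(KG)',G\rangle=0 .
\end{equation}
By Lemma~\ref{lem:K}, each of the three terms is nonnegative, so $v=0$. Then $u'=\lambda v-sv'=0$, and $u=0$ because $u\in L^2$.

For the last assertion, observe that if $LU=\lambda U$ with $\lambda\ne0$, then $U=V'$ with $V=\cF(U)/\lambda\in L^2$.
\end{proof}

\section{Simplicity of the zero eigenvalue}\label{sec:zero}

\subsection{Construction of the Evans function}\label{sec:constr}

Let $\lambda$ lie in a small disc about $0$, and let $P_\pm$ be given by Lemma~\ref{conj} with $\lambda_0=0$. Let $\Pi_+(\lambda)$ be the spectral projection of $\bA_+(\lambda)$ for its two stable fast eigenvalues, and $\Pi_-(\lambda)$ that of $\bA_-(\lambda)$ for its two unstable fast eigenvalues. These projections are analytic by Lemma~\ref{lem:roots}(i). Choose bases $\zeta_1,\zeta_2$ of the range of $\Pi_+(0)$ and $\zeta_3,\zeta_4$ of the range of $\Pi_-(0)$, and set
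\[
W_j(x,\lambda):=P_\pm(x,\lambda)\,e^{x\bA_\pm(\lambda)}\,\Pi_\pm(\lambda)\zeta_j,\qquad\pm x\ge0 .
\]
Here and below, the upper sign is taken for $j=1,2$ and the lower sign for $j=3,4$. These four solutions of \eqref{ODE} decay exponentially on their half-lines, uniformly in $\lambda$.

The slow eigenvalue of $\bA_-(\lambda)$ that is unstable for $\re\lambda>0$ has the form $\mu=\lambda/\omega(\lambda)$, where $\omega$ is analytic and $\omega(0)=s+\kappa_-$. Solving the limiting system with $v=1$ gives the analytic eigenvector
\[
\zeta_5(\lambda):=\Big(\omega,\ \omega(\omega-s),\ \omega-s,\ \frac{1}{d_-(\mu)},\ \frac{\eps^2v_-\mu}{d_-(\mu)}\Big)^{\tr},
\]
and we set $W_5(x,\lambda):=P_-(x,\lambda)e^{\mu x}\zeta_5(\lambda)$ for $x\le0$.

Each of the families $\{W_1,W_2\}$ and $\{W_3,W_4,W_5\}$ is analytic and linearly independent for all small $\lambda$. For $\re\lambda>0$, Lemma~\ref{lem:roots} shows that they are bases of the solutions decaying at $+\infty$ and at $-\infty$, respectively. We define
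\begin{equation}\label{Evans}
\cD(\lambda):=\det(W_1,W_2,W_3,W_4,W_5)\big|_{x=0}.
\end{equation}

\begin{remark}\label{rem:inv}
The function constructed in \cite[Section~5.1]{Shim} differs from \eqref{Evans} in the choice of bases and of coordinates. Each change multiplies $\cD$ by an analytic factor that is nonzero at $\lambda=0$, and so preserves the order of vanishing.

For the bases, let $X(\lambda)$ and $\tilde X(\lambda)$ be analytic $5\times k$ matrices of rank $k$ near $0$, with the same range for $\re\lambda>0$. A minor of $X$ that is nonzero at $0$ gives an analytic matrix $N$ with $\tilde X=XN$ for $\re\lambda>0$. The equality persists near $0$ by analyticity, and $N(0)$ is invertible because $\tilde X(0)$ has rank $k$.

The coordinates in \cite{Shim} are $(v,u,(b_1v+b_2u)',\phi,\phi')$, with $b_1=\eps^2\bar\phi'/\bar v^3$ and $b_2=\nu/\bar v$. On substituting $sv'=\lambda v-u'$, the coefficient of $u'$ in the third entry becomes $b_2-b_1/s\ge\nu/v_+$. So these coordinates are equivalent to $(v,u,u',\phi,\phi')$. The same is true of $W$, by the formulas
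\[
q=\eps^2\bar EE-e^{\bar\phi}\phi,\qquad r=-aE,\qquad F_1=sv+u,\qquad
F_2=su+cv+q+\nu\Big(\frac{u'}{\bar v}-\frac{\bar u'v}{\bar v^2}\Big).
\]
The computations in Lemma~\ref{lem:SL} are pointwise, so they apply to all solutions, decaying or not. The two first-order systems are thus conjugate by a matrix that, together with its inverse, is analytic in $\lambda$ and bounded in $x$.
\end{remark}

\subsection{Computation of the Evans function}

\begin{proposition}\label{prop:Evans}
We have $\cD(0)=0$ and $\cD'(0)\ne0$.
\end{proposition}

\begin{proof}
Denote by $F^j$ and $U_j=(v_j,u_j)^{\tr}$ the flux and the fluid variables of $W_j$. For $j\le4$, integrating $F'=\lambda U$ gives
\begin{equation}\label{Fj}
F^j(0,\lambda)=\lambda\int_{\pm\infty}^0U_j(x,\lambda)\,dx .
\end{equation}
At $\lambda=0$, the flux of every solution is constant in $x$ and so equals its limit. Hence
\begin{equation}\label{F0}
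F^j(\cdot,0)=0\ \text{ and }\ u_j(\cdot,0)=-sv_j(\cdot,0)\quad(j\le4),\qquad
F^5(\cdot,0)=(s+\kappa_-)\begin{pmatrix}1\\ \kappa_-\end{pmatrix}.
\end{equation}
For $j\le4$, set
\[
M_j:=\int_{\pm\infty}^0v_j(x,0)\,dx,\qquad Y_j:=(u_j,q_j,r_j)^{\tr}\big|_{x=0,\,\lambda=0}.
\]
In \eqref{Evans}, subtract $\kappa_-$ times the first row from the second. By \eqref{F0}, the new second row vanishes at $\lambda=0$, so $\cD(0)=0$. We divide this row by $\lambda$ and let $\lambda\to0$. By \eqref{Fj}, \eqref{F0} and dominated convergence,
\begin{equation}\label{Dprime}
\begin{split}
\cD'(0)&=\det\begin{pmatrix}
0&\cdots&0&s+\kappa_-\\
-(s+\kappa_-)M_1&\cdots&-(s+\kappa_-)M_4&*\\
Y_1&\cdots&Y_4&*
\end{pmatrix}\\
&=-(s+\kappa_-)^2\det\begin{pmatrix}M_1&\cdots&M_4\\ Y_1&\cdots&Y_4\end{pmatrix}.
\end{split}
\end{equation}

Suppose that $\cD'(0)=0$. Then there are constants $k_1,\dots,k_4$, not all zero, with $\sum k_jM_j=0$ and $\sum k_jY_j=0$. At $\lambda=0$, define
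\[
W:=k_1W_1+k_2W_2\quad\text{for }x\ge0,\qquad W:=-k_3W_3-k_4W_4\quad\text{for }x\le0 .
\]
The two pieces agree at $x=0$, since their fluxes vanish and $\sum k_jY_j=0$. Thus $W$ is an exponentially decaying solution of \eqref{ODE} on $\R$, and it is nonzero because each pair is linearly independent. By Lemma~\ref{lem:equiv}, the corresponding $U\in D(L)$ is nonzero and satisfies $LU=0$. Moreover, $u=-sv$ and
\[
\int_\R v\,dx=-\sum_{j=1}^4k_jM_j=0 .
\]
Hence $V(x):=\int_{-\infty}^xU$ decays exponentially at both ends. This contradicts Proposition~\ref{prop:energy} with $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Propositions~\ref{prop:ess} and~\ref{prop:energy} give $\sigma(L)\cap\Omega=\emptyset$. Differentiating the profile equations shows that $(\bar v',\bar\phi')$ solves \eqref{Poisson} and that $L(\bar v',\bar u')^{\tr}=0$. The function $(\bar v',\bar u')^{\tr}$ is nonzero and belongs to $D(L)$ by \eqref{decay}. So $0$ is an eigenvalue, and \eqref{stab} follows. The assertions about $\cD$ are Proposition~\ref{prop:Evans}.
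\end{proof}

\appendix

\section{The conjugation lemma}\label{App}

We use the following special case of the conjugation lemma of \cite{MeZ}; see also \cite[Lemma~3.1]{MZ}.

\begin{lemma}\label{conj}
Let $\bA(x,\lambda)=\bA^0(x)+\lambda\bA^1(x)$, where $\bA^0$ and $\bA^1$ are smooth square matrices that converge exponentially, with their derivatives, as $x\to\pm\infty$. Let $\bA_\pm(\lambda)$ be the limits of $\bA$. For every $\lambda_0\in\C$, there are a disc $B$ about $\lambda_0$, constants $C,\eta>0$, and invertible matrices $P_\pm(x,\lambda)$, defined for $\pm x\ge0$ and $\lambda\in B$, that are $C^1$ in $x$, are analytic in $\lambda$, and satisfy
\[
|P_\pm-I|\le Ce^{-\eta|x|},\qquad|P_\pm^{-1}|\le C,\qquad P_\pm'=\bA P_\pm-P_\pm\bA_\pm .
\]
In particular, $W=P_\pm Z$ solves $W'=\bA W$ on $\pm x\ge0$ if and only if $Z'=\bA_\pm Z$ there.
\end{lemma}

\end{document}
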